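\documentclass[aps,prl,reprint,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\dd}{\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\begin{document}

\title{Gauge Origin and Sharpness of the No-Go Theorem for Regular Black Holes in Scalar-Tensor Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent no-go theorem excludes stable two-horizon regular black holes (RBHs) supported by one radial scalar field, in theories for which a turning-point identity has been checked family by family. We show that this identity follows from diffeomorphism invariance. It holds in every dimension $D\ge4$, for any number of radial scalars, and for any parity-even Lagrangian whose odd-parity perturbation equations are of second order. Odd-parity stability then excludes inner and extremal horizons, and a stable solution with a regular center has neither a black hole horizon nor a light ring. We also prove that the time independence of the scalars cannot be dropped. A cubic Horndeski theory with $\phi=t+\psi(r)$ admits an asymptotically flat two-horizon RBH that traps both tensor and scalar waves and has no ghost or gradient instability at any point.
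\end{abstract}
\maketitle

\paragraph{Introduction.---}
Regular black holes (RBHs) replace the central singularity by a smooth core, usually at the price of an inner horizon \cite{Hayward}. A field theory supporting such a geometry should at least be free of ghost and gradient instabilities around it. For nonsingular cosmologies this requirement generically fails in Horndeski theory \cite{Libanov,Kobayashi16} and can be met beyond it \cite{Cai16,Creminelli}.

For RBHs with a radial scalar, the evidence has been negative in both settings. De Felice and Tsujikawa excluded them in analytic sectors of Horndeski theory \cite{DFT}, and Boonserm \emph{et al.} found obstructions in Gleyzes-Langlois-Piazza-Vernizzi (GLPV) theory \cite{Boonserm}. The broadest result is due to Peng, Tao, Zhu, and Cai \cite{Peng}, who extended an argument of Bronnikov \cite{Bronnikov}. They showed that a trapped region between two horizons is unstable in any theory obeying a certain turning-point identity. They verified the identity separately for several four-dimensional single-field families and their disformal images, and treated extremal horizons in quadratic higher-order scalar-tensor (HOST) theories. Multiple scalars and time-dependent scalars were left as possible escapes. RBHs with $\phi\propto t+\psi(r)$ are known \cite{Babichev,Bakopoulos,Bahamonde}, but the stability analyses we know of cover only the axial sector and the lowest even multipoles \cite{Axial,Radial,Dipole,Bahamonde}.

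In this Letter, we settle both possibilities at the level of ghost and gradient stability. First, we derive the identity from a coordinate transformation, without computing the field equations of any particular theory. This extends the no-go theorem to any number of radial scalars, any dimension, and horizons of any degeneracy (Theorem~1). Second, we locate the one step that needs time-independent scalars and show that the conclusion fails without it, by constructing an RBH whose tensor and scalar cones are healthy everywhere (Theorem~2).

\paragraph{Geometric argument.---}
Let $D=n+2\ge4$. The Lagrangian may be any local scalar built from the metric, the Riemann tensor, scalar fields $\phi^I$, and finitely many covariant derivatives. We assume that it contains no Levi-Civita tensor and is smooth near the background. Consider a solution
\begin{equation}
\begin{gathered}
\dd s^2=-A\,\dd v^2+2s\,\dd v\,\dd x+J^2\dd\Omega_n^2 ~,\\
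\phi^I=\phi^I(x) ~,\qquad U\equiv A/J^2 ~,
\end{gathered}
\label{eq:metric}
\end{equation}
where $A$, $s>0$, and $J>0$ depend on $x$. Away from horizons the first two terms equal $-A\,\dd t^2+s^2\dd x^2/A$, and $\xi=\partial_v=\partial_t$ is the Killing vector. Horizons are zeros of $U$, and light rings are its positive critical points. Indices $a,b$ refer to the $(v,x)$ plane and $A,B$ to the unit sphere, whose covariant derivative is $D_A$.

Odd-parity perturbations, called vector-type when $D>4$, have $\delta\phi^I=0$. In Regge-Wheeler gauge their only component is
\begin{equation}
\begin{gathered}
\delta g_{aA}=J^2\omega_a(v,x)\,V_A ~,\qquad D^AV_A=0 ~,\\
D^BD_BV_A=-(\lambda+n-1)V_A ~.
\end{gathered}
\label{eq:odd}
\end{equation}
Harmonics defined on the whole sphere have $\lambda=(\ell-1)(\ell+n)$ with $\ell\ge1$. The linearized $(aA)$ equation reads $(\cO_\lambda\omega)^aV^A=0$, where $\cO_\lambda$ is a differential operator in the $(v,x)$ plane that is \emph{polynomial} in $\lambda$ (Appendix~\ref{app:action}). Since the field equations are local, the same polynomial applies when $V_A$ solves Eq.~\eqref{eq:odd} only on a patch of the sphere, with any real $\lambda$.

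Now take a nonconstant harmonic function $f$ on such a patch, for example $\dd f=\dd\theta/\sin^{n-1}\theta$, and consider the diffeomorphism generated by $f\xi$. Because $\xi$ preserves the metric and the scalars, it produces
\begin{equation}
\delta g_{aA}=\xi_aD_Af ~,\qquad \delta\phi^I=f\,\xi^a\partial_a\phi^I=0 ~,
\label{eq:gauge}
\end{equation}
and nothing else. The one-form $V_A=D_Af$ is divergence free, and commuting derivatives gives $D^BD_BV_A=(n-1)V_A$. Thus Eq.~\eqref{eq:gauge} has the form \eqref{eq:odd} with $\lambda=-2(n-1)$. A pure gauge perturbation solves the linearized equations, so
\begin{equation}
\cO_{-2(n-1)}\bigl(\xi_a/J^2\bigr)=0 ~.
\label{eq:ward}
\end{equation}
The background therefore supplies a zero mode, $\omega_v=-U$, of its own odd-parity operator continued to $\ell=-1$. This holds at any derivative order. The reasoning is close in spirit to Weinberg's construction of adiabatic modes from residual diffeomorphisms \cite{Weinberg}.

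\paragraph{The general no-go theorem.---}
We make one dynamical assumption.

\smallskip\noindent
(S) \emph{The odd-parity equations are of second order: $\cO_\lambda$ has order at most two, with $\lambda$ counted as two derivatives.}
\smallskip

\noindent
Appendix~\ref{app:action} shows that (S) and gauge invariance force the quadratic action to be
\begin{equation}
S^{(2)}=-\frac14\int\dd v\,\dd x\,sJ^n\Bigl[\frac{J^2\cH}{2}F_{ab}F^{ab}+\lambda M^{ab}\omega_a\omega_b\Bigr] ,
\label{eq:S2}
\end{equation}
with $F_{ab}=\partial_a\omega_b-\partial_b\omega_a$, a function $\cH(x)$, and a symmetric tensor $M^{ab}(x)$. This form is familiar from general relativity \cite{KIS}, where $\cH=1$ and $M^{ab}=g^{ab}$, and from Horndeski and GLPV theories \cite{KMS,Boonserm}.

Insert $\omega_a=\xi_a/J^2$ into the equation that follows from Eq.~\eqref{eq:S2}. Since $F^{xv}=U'/s^2$, with a prime denoting $\dd/\dd x$, Eq.~\eqref{eq:ward} becomes
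\begin{equation}
\frac1s\Bigl(\frac{J^{n+2}\cH}{s}U'\Bigr)'\xi^a=-2(n-1)J^{n-2}M^{ab}\xi_b ~.
\end{equation}
Hence $\xi$ is an eigenvector of $M^a{}_b$. Calling its eigenvalue $\cF$ and the other eigenvalue $\cG$, we obtain
\begin{equation}
\Bigl(\frac{J^{n+2}\cH}{s}\,U'\Bigr)'=-2(n-1)\,sJ^{n-2}\cF ~.
\label{eq:identity}
\end{equation}
The same coefficients fix the squared radial and angular speeds,
\begin{equation}
(c_\parallel^2,c_\Omega^2)=
\begin{cases}
(\cG/\cF,\ \cG/\cH) ~, & A>0 ~,\\
(\cF/\cG,\ \cF/\cH) ~, & A<0 ~.
\end{cases}
\label{eq:speeds}
\end{equation}
Ghost and gradient stability means $\cF,\cG,\cH>0$. We need less, and call an interval of $x$ \emph{weakly stable} if $\cH\ne0$ and $\cF\cH\ge0$ throughout. If this fails, either $\cH$ has a zero, or on an open set one of the speeds \eqref{eq:speeds} is imaginary or $\cG$ vanishes.

\smallskip\noindent
\textbf{Theorem 1.} \emph{Consider a solution \eqref{eq:metric} that obeys} (S).

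\emph{(a) If $U<0$ on $(x_-,x_+)$ and $U\to0$ at both ends, this interval is not weakly stable.}

\emph{(b) If $U>0$ outside a degenerate horizon $x_e$, at which $U$ and $U'/s$ tend to zero while $J$ and $\cH$ stay bounded, no interval $(x_e,x_e+\delta)$ is weakly stable.}

\emph{(c) On a weakly stable interval that starts at a regular center, $U'<0$ everywhere. There is then no light ring, and the only possible horizon is a single cosmological one.}
\smallskip

\noindent\emph{Proof.}
On a weakly stable interval $\cH$ has a fixed sign, so Eq.~\eqref{eq:identity} says that $\Pi\equiv J^{n+2}|\cH|U'/s$ is nonincreasing. In case (a) there are points $x_1<x_2$ with $U'(x_1)<0<U'(x_2)$, which contradicts this. In case (b), $\Pi\to0$ at $x_e$, so $\Pi\le0$ and hence $U\le0$ outside it, again a contradiction. In case (c), $J\to0$ and $A$ has a positive limit, so $U\to+\infty$ at the center. Then $\Pi<0$ at points arbitrarily close to the center, and therefore everywhere. So $U$ has at most one zero and is negative beyond it. \hfill$\square$
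\smallskip

In particular, no asymptotically flat or anti-de Sitter RBH of the form \eqref{eq:metric} that obeys (S) is stable, whatever the number and degeneracy of its horizons. Parts (a) and (b) need no regular center, and they do not require the scalars to be smooth at the horizons.

The strength of the instability is also independent of the theory. At a critical point of $U$ in a trapped region, Eq.~\eqref{eq:identity} gives
\begin{equation}
c_\Omega^2=-\frac{J^4U''}{2(n-1)s^2} ~.
\label{eq:turn}
\end{equation}
For $n=2$ this is the turning-point identity of Ref.~\cite{Peng}. For the Hayward metric $A=1-2Mr^2/(r^3+r_0^3)$, set $z=r^3/(r^3+r_0^3)$. At a critical point one finds $r^4U''=10-12z$ and $r^2U=1-2/(3z)$. The trapped turning point thus has $z<2/3$, and $-5<c_\Omega^2=6z-5<-1$ in every theory obeying (S).

\paragraph{Scope of the theorem.---}
Assumption (S) can be read off from the Lagrangian. Appendix~\ref{app:scope} proves it for any smooth function of the following scalars:

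(i) any invariant of $\phi^I$, $\nabla_\mu\phi^I$, and $\nabla_\mu\nabla_\nu\phi^I$;

(ii) $C^{\mu\nu\rho\sigma}R_{\mu\nu\rho\sigma}$, with $C$ built from $g$, $\phi^I$, and $\nabla\phi^I$;

(iii) a generalized Kronecker delta contracted with any number of factors $R^{\rho\sigma}{}_{\mu\nu}$, $\nabla_\mu\nabla^\nu\phi^I$, and $\nabla_\mu\phi^I\nabla^\nu\phi^J$.

\noindent
Any scalar obtained in this way may in turn be substituted for one of the $\phi^I$.

The list contains the Horndeski, quadratic HOST, spatially covariant, and mimetic actions of Ref.~\cite{Peng}. The transformed theories considered there also obey (S), because those maps act algebraically on odd perturbations. In addition, the list contains all cubic HOST theories \cite{Cubic}, with no degeneracy condition and no map to Horndeski theory, and arbitrary nonlinear functions of $\nabla_\mu\nabla_\nu\phi$. It also contains multi-Galileons \cite{Padilla}, $f(R,\Box R,\dots)$, and arbitrary functions of the Lovelock densities.

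Equation~\eqref{eq:identity} agrees with the four-dimensional identities computed in Refs.~\cite{Boonserm,Peng}. Lovelock black holes give a check for $D>4$. There $A=1-r^2\Psi_0$ with $W(\Psi_0)\propto r^{-n-1}$ for a polynomial $W$. The vector equation of Ref.~\cite{TS} has $\cH=W_{\Psi_0}$ and $(n-1)r^{n-2}\cF=(r^{n-1}\cH)'$. Direct differentiation gives $r^{n+2}\cH U'=-2r^{n-1}\cH+\text{const}$, as Eq.~\eqref{eq:identity} requires. For RBHs of pure higher-curvature gravity \cite{BCH}, Theorem~1 implies that the vector equations are either of order higher than two or unstable.

\paragraph{An RBH with a time-dependent scalar.---}
The argument used $\xi^a\partial_a\phi^I=0$ only in Eq.~\eqref{eq:gauge}. For $\phi=t+\psi(r)$ the gauge mode also carries $\delta\phi=f$, which sources Eq.~\eqref{eq:identity}. We now show that this source can support an RBH without destabilizing the scalar. Take kinetic gravity braiding \cite{KGB,KYY} in four dimensions,
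\begin{equation}
S=\int\dd^4x\sqrt{-g}\Bigl[\frac R2+P(Y)-B(Y)\Box\phi\Bigr] ,
\label{eq:KGB}
\end{equation}
where $Y=-\frac12\nabla^\mu\phi\nabla_\mu\phi$. Tensor modes of both parities propagate on the light cone with the Einstein kinetic term. The scalar propagates in an acoustic metric $Z^{\mu\nu}$, given in Eq.~\eqref{eq:Z}.

\smallskip\noindent
\textbf{Theorem 2.} \emph{There are smooth functions $P$ and $B$ for which the theory \eqref{eq:KGB} has a static, spherically symmetric solution with $\phi=t+\psi(r)$ and the following properties.}

\emph{(a) The metric is asymptotically flat, has a smooth center, and has exactly two horizons, both nondegenerate. The scalar is smooth, with timelike gradient, on the ingoing patch that covers the exterior, the trapped region, and the core.}

\emph{(b) At every point of this patch the scalar perturbation has a positive kinetic coefficient and a positive-definite gradient matrix.}

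\emph{(c) In a shell inside the trapped region all scalar rays move inward, so the solution is a black hole for every mode.}
\smallskip

The proof is in Appendices~\ref{app:kgb} and \ref{app:build}, and we describe the mechanism here. Use $\phi=T$ as the time coordinate and write
\begin{equation}
\dd s^2=-N^2\dd T^2+(\dd\varrho-\eta r\,\dd T)^2+r^2\dd\Omega^2 ~,
\label{eq:flow}
\end{equation}
where $N$, $r$, and $\eta$ depend on $\varrho$. Then $U=N^2/r^2-\eta^2$. For constant $\eta$, the only field equation not absorbed by the choice of $P$ and $B$ is the pressure-isotropy condition of a static fluid sphere. A constant $\eta$ therefore lowers the function $U$ of a fluid sphere, and turns a deep minimum of it into a trapped region.

Tolman's solution VI \cite{Tolman} has such a minimum:
\begin{equation}
\frac{\dd r}{\dd\varrho}=\frac57 ~,\qquad N=c_1r^{6/5}+c_2r^{4/5} ~,\qquad c_1,c_2>0 ~.
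\label{eq:shell}
\end{equation}
For $\eta=-\eta_0$ with $\eta_0>2\sqrt{c_1c_2}$, there are horizons at
\begin{equation}
r_\pm^{1/5}=\frac{\eta_0\pm\sqrt{\eta_0^2-4c_1c_2}}{2c_1} ~.
\label{eq:horizons}
\end{equation}
In this region $B\propto\ln Y$. The scalar cone is isotropic in the frame of $\nabla\phi$, with
\begin{equation}
c_s^2=\frac{25}{24}\Bigl(\frac{\dd\ln N}{\dd\ln r}\Bigr)^2\in\Bigl(\frac23,\frac32\Bigr)
\label{eq:cs}
\end{equation}
for any $\eta_0$. The inflow speed $\eta_0r/N$ exceeds both $1$ and $c_s$ near its maximum, and it is small far from the maximum on either side. There the solution is close to a static fluid, so a regular core and an asymptotically flat atmosphere can be attached without losing stability.

\paragraph{Conclusions.---}
The geometric obstruction to RBHs comes from a zero mode that diffeomorphism invariance gives to the odd-parity operator. Adding radial scalars or dimensions does not remove it, and neither does any parity-even interaction that keeps the odd-parity equations of second order. Time dependence of the scalar does remove it, already in cubic Horndeski theory.

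Theorem~2 answers the high-frequency part of the question left open in Ref.~\cite{DFT}, namely whether time-dependent profiles allow healthy RBHs. It does not establish full stability. We have not studied low-frequency modes or mass inflation at the inner horizon \cite{PI}. The couplings are reconstructed from the solution, and the horizons lie deep inside the scalar cloud. The scalar is superluminal in some regions, and its gradient terms decay at infinity, as in the atmosphere of a gaseous star. Whether these features can be avoided remains open.

\appendix
\onecolumngrid
\setcounter{secnumdepth}{2}

\section{Outline of the Appendices}
Appendix~\ref{app:action} derives the odd-parity action from symmetry, and Appendix~\ref{app:scope} proves assumption (S) for the Lagrangians listed above. Appendix~\ref{app:kgb} gives the field equations and the acoustic metric of the theory \eqref{eq:KGB} on the background \eqref{eq:flow}. Appendix~\ref{app:build} constructs the solution of Theorem~2. The signature is mostly plus and $M_{\rm Pl}=1$.

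\section{The Odd-Parity Action from Symmetry}
\label{app:action}

\subsection{Polynomial dependence on the eigenvalue}
The linearized field equations are differential operators that commute with $O(n+1)$. The leading angular symbol of such an operator is invariant under the isotropy group $O(n)$. For a map from one-forms to one-forms it is a combination of $|k|^{2j}\delta_A^B$ and $|k|^{2j}k_Ak^B$, and for a map from one-forms to scalars it is a multiple of $|k|^{2j}k^A$. Subtracting an invariant operator with the same symbol and inducting on the order gives the general forms
\begin{equation}
V_A\mapsto p_1(D^2)V_A+D_A\,p_2(D^2)D^BV_B ~,\qquad V_A\mapsto p_3(D^2)D^BV_B ~.
\end{equation}
Here the $p_i$ are polynomials whose coefficients are operators in the $(v,x)$ plane. These identities are local, and they have two consequences for any local solution $V_A$ of Eq.~\eqref{eq:odd}. First, every scalar built from the fields has vanishing linear variation. Second, with $\mathcal E^{\mu\nu}=(-g)^{-1/2}\delta S/\delta g_{\mu\nu}$,
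\begin{equation}
J^{n+2}\,\delta\mathcal E^{aA}=\tfrac14(\cO_\lambda\omega)^aV^A
\end{equation}
with $\cO_\lambda$ polynomial in $\lambda$. For a normalized global harmonic, $S^{(2)}=\frac14\int s\,\omega_a(\cO_\lambda\omega)^a\,\dd v\,\dd x$. Hence $\cO_\lambda$ is formally self-adjoint for infinitely many $\lambda$, and so is each coefficient of the polynomial.

\subsection{Second-order operators}
Under (S), $\cO_\lambda=\cO_0+\lambda\cO_1$, where $\cO_0$ has order at most two and $\cO_1$ is algebraic. Self-adjointness gives $\cO_1=-J^nM^{ab}$ with $M^{ab}$ symmetric.

The diffeomorphism generated by $\chi(v,x)V^A$ leaves the scalars unchanged and gives $\delta g_{aA}=J^2\partial_a\chi\,V_A$ and $\delta g_{AB}=2J^2\chi D_{(A}V_{B)}$. For $\ell\ge2$ it removes $\delta g_{AB}$ algebraically, so Regge-Wheeler gauge is a complete gauge fixing and loses no equation. For $\ell=1$, $V_A$ is a Killing vector, $\lambda=0$, and $\delta g_{AB}=0$. Therefore $\cO_0$ annihilates every gradient.

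Write $F_{ab}=F\epsilon_{ab}$, where $\epsilon_{ab}$ is the area form of the plane. Up to a gradient, the two-jet of $\omega$ at a point is determined by the one-jet of $F$. Hence $(\cO_0\omega)^a=\alpha^{ab}\partial_bF+\beta^aF$. By self-adjointness this vector is divergence free for every $F$. The second-derivative terms of the divergence give $\alpha^{ab}=\alpha\epsilon^{ab}$, and the first-derivative terms give $\beta^a=\epsilon^{ab}\partial_b\alpha$. Setting $\alpha=-J^{n+2}\cH$, we find
\begin{equation}
(\cO_\lambda\omega)^a=\nabla_b\bigl(J^{n+2}\cH F^{ba}\bigr)-\lambda J^nM^{ab}\omega_b ~,
\label{eq:O}
\end{equation}
which is the equation of motion of Eq.~\eqref{eq:S2}. The coefficients do not depend on $v$ because the background is invariant under $\xi$.

\subsection{Propagation speeds}
Let $\ell\ge2$ and $\cF\cG\cH\ne0$, and put $\Psi=J^{n+2}\cH F$. Solving $\cO_\lambda\omega=0$ for the undifferentiated $\omega_a$ and taking the curl gives
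\begin{equation}
\nabla_a\Bigl(\frac{M^{ab}\nabla_b\Psi}{J^n\cF\cG}\Bigr)=\frac{\lambda\Psi}{J^{n+2}\cH} ~.
\end{equation}
In an orthonormal frame aligned with $\xi$, let $\Omega$ be the frequency and $k_\perp^2=\lambda/J^2$. The dispersion relation is $\Omega^2/\cG=k_\parallel^2/\cF+k_\perp^2/\cH$ for $A>0$. For $A<0$ the vector $\xi$ is spacelike, and $\cF$ and $\cG$ are exchanged. This proves Eq.~\eqref{eq:speeds}. Positivity of all three terms is the standard stability condition $\cF,\cG,\cH>0$ \cite{KMS,Boonserm}.

\section{Lagrangians with a Second-Order Odd Sector}
\label{app:scope}
Call a local scalar $I$ \emph{admissible} if, on every background \eqref{eq:metric}, on shell or not, and for every smooth weight $W(x)$, the odd-parity second variation of $\int\sqrt{-g}\,WI$ can be written with at most two derivatives of $h_{\mu\nu}=\delta g_{\mu\nu}$. An admissible Lagrangian obeys (S).

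\paragraph{Types (i) and (ii).}
A scalar of type (i) contains at most first derivatives of the metric. One of type (ii) does too after an integration by parts, since $C^{\mu\nu\rho\sigma}$ contains no derivative of the metric. Both are admissible.

\paragraph{Type (iii).}
The second variation of a single factor has at most two derivatives. Up to terms without derivatives, the first variations are
\begin{equation}
\delta R^{\rho\sigma}{}_{\mu\nu}=-2\nabla_{[\mu}\nabla^{[\rho}h_{\nu]}^{\sigma]} ~,\qquad
\delta(\nabla_\mu\nabla^\nu\phi)=-\tfrac12\nabla^\gamma\phi\,\bigl(\nabla_\mu h^\nu_\gamma+\nabla^\nu h_{\mu\gamma}-\nabla_\gamma h^\nu_\mu\bigr) ~.
\end{equation}
Only the products $\delta R\,\delta R$ and $\delta R\,\delta(\nabla\nabla\phi)$ have more than two derivatives. Suppose two derivatives act on different $h$'s and both carry lower indices, or both upper indices, of the Kronecker delta. Integrating one of them by parts produces either a commutator or a derivative of the background coefficient. In both cases the number of derivatives on $h$ drops.

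Doing this once for the lower pair and once for the upper pair reduces $\delta R\,\delta R$ to two derivatives. Doing it once reduces the first two terms of $\delta R\,\delta(\nabla\nabla\phi)$. The remaining term has the form $\nabla_{\mu_1}\nabla^{\nu_1}h_{\mu_2}^{\nu_2}\,\nabla_\gamma h_{\mu_3}^{\nu_3}$, with a coefficient that is symmetric under exchange of the two $h$'s. Moving all three derivatives across by parts returns minus the same term, up to terms with fewer derivatives. So it also reduces to two derivatives.

\paragraph{Functions and substitutions.}
By Appendix~\ref{app:action}, $\delta I=0$ for every scalar $I$, and also $\delta\sqrt{-g}=0$. For a smooth function $\mathcal L(I_1,\dots,I_k)$ we therefore have $\delta^2\mathcal L=\sum_j(\partial\mathcal L/\partial I_j)\,\delta^2I_j$. The coefficients depend only on $x$ and can be absorbed into $W$. So $\mathcal L$ is admissible when the $I_j$ are.

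Now replace a field $\chi$ in an admissible action $S$ by an admissible scalar $I$. Since $\delta I=0$, the new second variation equals the old one at fixed $\chi$ plus $\int(\delta S/\delta\chi)\,\delta^2I$. Both terms have at most two derivatives, which completes the proof.

\section{Stationary Solutions of Kinetic Gravity Braiding}
\label{app:kgb}
In this appendix and the next, a prime denotes $\dd/\dd\varrho$, and a subscript $r$ denotes $\dd/\dd r$. On the background \eqref{eq:flow} with $\phi=T$, define
\begin{equation}
y=\eta r ~,\quad w=\frac yN ~,\quad a=\frac{N'}N ~,\quad m=\frac{ar'-r''}{r} ~,\quad
\rho=\frac{1-r'^2-2rr''}{r^2} ~,\quad b=\frac{YB_Y}{N} ~,\quad L=P_Y-B_Y\Box\phi ~.
\end{equation}
Here $Y=1/(2N^2)$, and $2\rho$ is the scalar curvature of the slices. The unit normal is $u=(\partial_T+y\partial_\varrho)/N$, and $e=\partial_\varrho$ is the unit radial vector. The acceleration of $u$ is $ae$. The extrinsic curvature has eigenvalues $K_e=y'/N$ and $K_\theta=wr'/r$, with trace $K=K_e+2K_\theta$. The coordinate $t=T+\int y\,\dd\varrho/A$, where $A=N^2-y^2$, puts the metric in static form with $s=N$ and $\phi=t+\psi$.

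\subsection{Field equations and reconstruction}
Writing $\phi_\mu=\nabla_\mu\phi=-u_\mu/N$ and using $\nabla_\mu Y=-2aY(e_\mu-wu_\mu)$, the stress tensor is
\begin{align}
T_{\mu\nu}&=L\phi_\mu\phi_\nu-2B_Y\phi_{(\mu}\nabla_{\nu)}Y+(P+B_Y\phi^\gamma\nabla_\gamma Y)g_{\mu\nu}\nonumber\\
&=2(YL+2abw)u_\mu u_\nu-4ab\,u_{(\mu}e_{\nu)}+(P+2abw)g_{\mu\nu} ~.
\end{align}
The Einstein tensor satisfies
\begin{equation}
G_{ue}=2mw ~,\qquad G_{uu}+G_{ee}=2m(1+w^2) ~,\qquad
G^\theta{}_\theta-G_{ee}=\frac{\mathcal I-(r^4\eta\eta'/N)'}{Nr^2} ~,
\end{equation}
where $\mathcal I\equiv r^2N''-rr'N'+(1-r'^2+rr'')N$. The Einstein equations are therefore
\begin{gather}
ab=mw ~,\qquad P=G_{ee}-2mw^2 ~,\qquad YL=m(1-w^2) ~,\label{eq:three}\\
\mathcal I=\bigl(r^4\eta\eta'/N\bigr)' ~.\label{eq:iso}
\end{gather}
Equation~\eqref{eq:iso} is equivalent to $(r^4U'/N)'=-2N+4Nr^2m$, which is Eq.~\eqref{eq:identity} with $\cF=\cH=1$ and a source. For constant $\eta$ it reduces to the static isotropy condition $\mathcal I=0$, and the slices are shear free. Shear-free solutions of braided theories were studied in a cosmological setting in Ref.~\cite{AFG}.

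\smallskip\noindent
\textbf{Lemma.} \emph{Let $N>0$, $\eta$, and $r'>0$ be smooth functions of $r^2$ that solve Eq.~\eqref{eq:iso}, with $r'=1$ at $r=0$ and $\dd N/\dd(r^2)>0$ everywhere. Then Eq.~\eqref{eq:flow} with $\phi=T$ solves all field equations of the theory \eqref{eq:KGB} for some smooth $P$ and $B$.}
\smallskip

\noindent\emph{Proof.}
The variable $r^2$ is a smooth function of $Y$. The first two relations in Eq.~\eqref{eq:three} give $b=m\eta r/N'$ and $P$ as smooth functions of $r^2$. They thus define $B_Y$ and $P$ on the range of $Y$, and we extend these smoothly past the central value.

All Einstein equations now hold except possibly the third relation in Eq.~\eqref{eq:three}, so $T_{\mu\nu}-G_{\mu\nu}=\varepsilon\,\phi_\mu\phi_\nu$ for some function $\varepsilon$. By the Noether identity, $\nabla^\mu T_{\mu\nu}$ equals $\phi_\nu$ times the scalar field equation, up to sign. Together with the Bianchi identity, this makes $\nabla^\mu(\varepsilon\phi_\mu\phi_\nu)$ parallel to $\phi_\nu$. Its $e$ component is $-\varepsilon Y'$, and $Y'\ne0$ for $r>0$, so $\varepsilon=0$. The scalar equation then follows because $\phi_\nu\ne0$. \hfill$\square$

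\subsection{Acoustic metric}
The scalar equation $\nabla_\mu(L\phi^\mu-B_Y\nabla^\mu Y)=0$ contains the curvature only through $B_YR_{\mu\nu}\phi^\mu\phi^\nu$. Eliminating this term with the Einstein equations makes the principal symbol block triangular. The metric block is that of general relativity, and the scalar block is $Z^{\mu\nu}k_\mu k_\nu$. In our conventions the result of Ref.~\cite{KGB} is
\begin{equation}
Z^{\mu\nu}=\bigl[L-\nabla_\gamma(B_Y\phi^\gamma)-2Y^2B_Y^2\bigr]g^{\mu\nu}-(L_Y+4YB_Y^2)\phi^\mu\phi^\nu+2\nabla^{(\mu}\bigl(B_Y\phi^{\nu)}\bigr) ~,
\label{eq:Z}
\end{equation}
where $L_Y\equiv P_{YY}-B_{YY}\Box\phi$. A canonical scalar has $Z^{\mu\nu}=g^{\mu\nu}$.

Let $-\cK$, $Z_e$, $Z_\theta$, and $Z_{ue}$ be the $uu$, $ee$, angular, and $ue$ frame components of $YZ^{\mu\nu}$. Property (b) of Theorem~2 is the statement $\cK,Z_e,Z_\theta>0$. It makes $Z^{\mu\nu}$ Lorentzian, with the slices spacelike and $u$ timelike for both the scalar cone and the light cone.

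Substitute $B_Y\phi^\mu=-bu^\mu/Y$ and define $\Delta=YL+w(b'+2ab)+bK-b^2$. Then
\begin{equation}
Z_\theta=\Delta-2bK_\theta ~,\quad Z_e=\Delta-2bK_e ~,\quad Z_{ue}=\frac{(Nb)'}{N} ~,\quad
\cK=\Delta+2Y^2L_Y+4b^2-2w(b'+2ab) ~.
\end{equation}
The chain rule gives $L_YY'=L'+B_Y(\Box\phi)'$, and $\Box\phi=-(K-aw)/N$. Hence
\begin{equation}
2Y^2L_Y=-\frac{(YL)'}{a}-2YL+\frac ba(K-aw)'-b(K-aw) ~.
\end{equation}
Using $YL=m(1-w^2)$ and $ab=mw$, we obtain
\begin{equation}
Z_\theta=m+\frac{(Nyb)'}{N^2}-b^2 ~,\qquad Z_e=Z_\theta-\frac{2br\eta'}{N} ~,\qquad
\cK=\frac{bK'-m'}{a}-m+3b^2 ~.
\label{eq:Zgen}
\end{equation}

These expressions simplify where $\eta$ is constant. There $K=3\eta r'/N$, so $K'=-3ab$ and $\cK=-(Nm)'/N'$. The definitions give the identity
\begin{equation}
(Nm)'-\tfrac12N\rho'=r'\mathcal I/r^3 ~,
\label{eq:Nm}
\end{equation}
whose right-hand side vanishes by Eq.~\eqref{eq:iso}. With $\vartheta\equiv-r''/N'$ we also have $Nb=\eta(r'+N\vartheta)$. Therefore
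\begin{equation}
\cK=-\frac{N\rho'}{2N'} ~,\qquad
Z_e=Z_\theta=m+\eta^2\Bigl[\frac{r\vartheta'-r'\vartheta}{N}-\vartheta^2\Bigr] ~,\qquad
Z_{ue}=\eta\vartheta' ~.
\label{eq:Zconst}
\end{equation}

\section{Proof of Theorem 2}
\label{app:build}
We prescribe a strictly decreasing function $\rho(r)$, which fixes the spatial metric through
\begin{equation}
k(r)=\frac1{r^3}\int_0^r\rho(\tilde r)\,\tilde r^2\dd\tilde r ~,\qquad r'=\sigma\equiv\sqrt{1-kr^2} ~.
\end{equation}
The function $k$ is also decreasing. Set $j=N'/r$ and $p=2\sigma j/N-k$. Then $2m=\rho+p$ and $\vartheta=(\rho-k)/(2j)$. Where $\eta$ is constant, Eq.~\eqref{eq:iso} is the linear system
\begin{equation}
N_r=\frac{rj}{\sigma} ~,\qquad j_r=\frac{k_rN}{2\sigma} ~,
\label{eq:lin}
\end{equation}
or equivalently $2\sigma^2N_r=rN(p+k)$ and $(Np)_r=-\rho N_r$.

\subsection{The shell}
Let $\kappa=24/49$ and $\rho=\kappa/r^2$. Then $k=\rho$, $\sigma=5/7$, and $\vartheta=0$. The general solution of Eq.~\eqref{eq:lin} is $N=c_1r^{6/5}+c_2r^{4/5}$, with
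\begin{equation}
c_1+c_2=N(1) ~,\qquad c_2=3N(1)-\tfrac52N_r(1) ~.
\label{eq:c2}
\end{equation}
If $c_1,c_2>0$, the slope $\alpha\equiv rN_r/N$ lies in $(4/5,6/5)$. For any constant $\eta$, Eq.~\eqref{eq:Zconst} gives
\begin{equation}
Z_e=Z_\theta=\frac{25\alpha}{49r^2}>0 ~,\qquad \cK=\frac{24}{49\alpha r^2}>0 ~,\qquad Z_{ue}=0 ~,
\end{equation}
which proves Eq.~\eqref{eq:cs}. Also $Nb=5\eta/7$, so $B_Y=5\eta/(7Y)$.

\subsection{The atmosphere}
Call $\rho$ an \emph{envelope} if it is smooth on $r>0$ with $\rho_r<0$, equals $\kappa/r^2$ for $r\le1$, is a positive multiple of $r^{-5}$ at large $r$, and has $kr^2<1$ everywhere. Envelopes form a convex set. For $\eta=0$, the conditions $N\to1$ and $p\to0$ at infinity turn Eq.~\eqref{eq:lin} into
\begin{equation}
N_r(r)=\frac{r}{2\sigma^2}\Bigl[k(r)+\int_r^\infty\bigl(\rho(\tilde r)-k(r)\bigr)N_r(\tilde r)\,\dd\tilde r\Bigr] ~.
\end{equation}
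This is a Volterra equation for $r^2N_r$ on $r\ge1$. Its kernel is bounded by a constant times the integrable function $\rho\tilde r^2+\tilde r^{-2}$. It therefore has a unique bounded solution, which depends continuously on $\rho\in L^1(r^2\dd r)$. The resulting metric is asymptotically flat. Integrating inward shows that $N_r>0$ and $p>0$ as long as $N>0$.

We need a family of envelopes along which $c_2$ changes sign. Let $\rho_0$ be an envelope with very little mass outside $r=1$. Its lapse is close to $\sqrt{1-\kappa/r}$ on $r\ge1$, so $N>0$ there and $c_2$ is close to $9/7$.

Next choose an envelope $\rho_1$ with $8/9<\max kr^2<1$. One is obtained by interpolating between $\rho_0$ and a decreasing profile that stays near $\kappa$ out to a large radius. Buchdahl's argument \cite{Buchdahl} shows that $\rho_1$ cannot have both $N>0$ on $[1,\infty)$ and $c_2\ge0$. If it did, $N$ would be positive on $(0,\infty)$ and $j$ would be decreasing. For every $R\ge1$, using $p(R)>0$ in the last step,
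\begin{equation}
N(R)\ge j(R)\int_0^R\frac{r\,\dd r}{\sqrt{1-k(R)r^2}}=\frac{j(1-\sigma)}{k}\bigg|_R\ge N(R)\,\frac{1-\sigma(R)}{2\sigma(R)} ~.
\end{equation}
This gives $\sigma\ge1/3$, or $kr^2\le8/9$, a contradiction.

Now let $\rho_\nu=(1-\nu)\rho_0+\nu\rho_1$. If $N$ stays positive on $[1,\infty)$ for all $\nu\in[0,1]$, then $c_2<0$ at $\nu=1$. Otherwise, at the first $\nu$ where positivity fails, $N(1)=0$ and $N_r(1)>0$. By Eq.~\eqref{eq:c2}, $c_2<0$ there and for slightly smaller $\nu$. In either case there is a $\nu_1$ such that
\begin{equation}
N>0 \ \text{ on } [1,\infty) \ \text{ for all } \nu\in[0,\nu_1] ~,\qquad c_2(0)>0>c_2(\nu_1) ~.
\end{equation}
For these static solutions, $N_r$, $Z_e=Z_\theta=m$, and $\cK$ are positive on $r\ge1$.

\subsection{The inflow}
Take $\eta=-\eta_0\chi(r)$, where $\eta_0>0$ and $\chi$ is a smooth cutoff equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Keep the static solution on $r\ge2$ and integrate Eq.~\eqref{eq:iso} inward. On $[1,2]$ this is a regular ordinary differential equation. As $\eta_0\to0$, its solution converges to the static one with all derivatives, uniformly in $\nu\in[0,\nu_1]$. By Eq.~\eqref{eq:Zgen}, for small $\eta_0$ and all such $\nu$ we have $N_r,\cK,Z_e,Z_\theta>0$ and $|w|<1$ on $r\ge1$. Moreover, $N(1)$ is bounded away from zero.

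For small $\eta_0$, the continuous function $N(1)c_2-\eta_0^2/16$ is positive at $\nu=0$ and negative at $\nu=\nu_1$. Fix $\nu$ at one of its zeros. Then $0<c_2<c_1<N(1)$, and hence $4c_1c_2<\eta_0^2/4$. In the shell,
\begin{equation}
\frac1{|w|}=\frac{c_1r^{1/5}+c_2r^{-1/5}}{\eta_0}
\end{equation}
has a single minimum, at $r_*=(c_2/c_1)^{5/2}<1$, and its value there is less than $1/2$. So $A=N^2(1-w^2)$ has exactly the two simple zeros \eqref{eq:horizons}, and both lie in $r<1$. Near $r_*$ the inflow speed $|w|$ exceeds $2$, while $c_s<\sqrt{3/2}$. Every scalar ray there has $\dd\varrho/\dd T\le N(c_s-|w|)<0$, which proves property (c).

\subsection{The core}
Fix a smooth function $\hat\rho$ of $\hat r^2$ with $\dd\hat\rho/\dd(\hat r^2)<0$ such that
\begin{equation}
\hat\rho(0)\le\tfrac32 ~,\qquad \hat\rho=\kappa/\hat r^2\ \text{ for }\hat r\ge1 ~,\qquad
\int_0^1\hat\rho\,\hat r^2\dd\hat r=\kappa ~.
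\end{equation}
Such a function exists because the required mean value $3\kappa=72/49$ lies strictly between $\hat\rho(1)=\kappa$ and $3/2$. For $r_c<r_-$, replace $\rho$ on $r\le r_c$ by $r_c^{-2}\hat\rho(r/r_c)$. This keeps $\rho$ smooth and changes nothing at $r\ge r_c$. Continue $N$ inward with Eq.~\eqref{eq:lin}, which is a regular linear system in the variable $r^2$.

Rescale lengths and time so that $r_c=1$ and $N(r_c)=1$. Then $j(1)=5\alpha/7$ with $\alpha\in[4/5,1]$, and in the core $\kappa\le k\le1/2$ and $\sigma^2\ge1/2$. Integrating inward, as long as $N>0$ we have $N\le1$ and
\begin{equation}
\frac47\le j\le\frac57+\frac{1/2-\kappa}{\sqrt2}<\frac34 ~,\qquad\text{so that}\qquad
N\ge1-\frac{3\sqrt2}{8}>\frac25 ~.
\end{equation}
Hence $N$ stays positive down to the center and $\dd N/\dd(r^2)>0$. By Eq.~\eqref{eq:Nm}, $Nm$ increases inward, so $m>0$. By Eq.~\eqref{eq:Zconst}, $\cK>0$, including at $r=0$.

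The rescaled core depends only on $\alpha$, which ranges over a compact interval. So $m$ is uniformly positive, and $\vartheta$ and $r\vartheta'$ are uniformly bounded. The rescaled value of $|\eta|$ is
\begin{equation}
\frac{\eta_0r_c}{N(r_c)}\le\frac{\eta_0r_c^{1/5}}{c_2} ~,
\end{equation}
which tends to zero with $r_c$. For small $r_c$, Eq.~\eqref{eq:Zconst} then gives $Z_e=Z_\theta>0$ throughout the core. Also $|w|<1$ there, so no further horizon appears.

The functions $N$, $\sigma$, and $\eta$ are smooth in $r^2$ on $[0,\infty)$, with $\sigma(0)=1$ and $N>0$. The metric \eqref{eq:flow} and the field $\phi=T$ are therefore smooth on $\mathbb R\times\mathbb R^3$, and $\nabla\phi$ is timelike. Since $\dd N/\dd(r^2)>0$ everywhere, the Lemma supplies $P$ and $B$, smooth on $Y>1/2$. This proves properties (a) and (b). \hfill$\square$

\end{document}
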